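\documentclass[11pt, letterpaper, leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{question}{Question}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\om}{\omega}
\newcommand{\ho}{\hat\omega}

\begin{document}
\title[Sharp comparison of two harmonic measures]{On the sharp comparison of two harmonic measures on simply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\ne\C$ be a simply connected domain containing $0$. Write $\om_D(R)$ for the harmonic measure at $0$ of the part of $\partial D$ in $\{|z|\ge R\}$, and $\ho_D(R)$ for the harmonic measure at $0$ of the circle $\{|z|=R\}$ in $D\cap\{|z|<R\}$. Betsakos asked whether $\ho_D\le C\om_D$. Karafyllia showed that this is false in general, although it holds under certain geometric conditions. We determine how badly and how often the inequality can fail, with no condition on $D$. First, for every $R>0$,
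\[\ho_D(R)\le 2\sqrt{\om_D(R)},\]
and both the exponent and the constant are best possible. Second, for every $\lambda>e$ the inequality $\ho_D(R)\le\lambda\,\om_D(R)$ holds on a set of radii of positive lower logarithmic density. The largest possible upper density of the remaining radii is asymptotic to $1/\lambda$ as $\lambda\to\infty$. A version of the second result holds in all dimensions, without topological assumptions.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We study two harmonic measures which are commonly used to express the size of a domain near infinity. Let $D\subset\C$ be a domain with non-polar complement and $0\in D$. Let $B_t$ be a Brownian motion started at $0$, let $\tau$ be its exit time from $D$, and put $B^*=\sup_{t\le\tau}|B_t|$. For $R\ge0$ we set
\[\om_D(R)=\PP\left(|B_\tau|\ge R\right)\qquad\text{and}\qquad \ho_D(R)=\PP\left(B^*\ge R\right).\]
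Thus $\om_D(R)$ is the harmonic measure at $0$ of $\partial D\cap\{|z|\ge R\}$ in $D$. For $R>0$, $\ho_D(R)$ is the harmonic measure at $0$ of the circle $\{|z|=R\}$ in the component of $D\cap\{|z|<R\}$ containing $0$. (In \cite{Kar} only the part of the circle in $D$ is counted. That quantity is at most ours, and the two agree except for countably many $R$.) Clearly $\om_D\le\ho_D$.

The function $\om_D$ gives the distribution of the boundary modulus of a covering map of $D$, whereas $\ho_D$ is the function which is accessible to geometric estimates such as Tsuji's \cite{Tsu}. Ess\'en \cite{Es} and Kim and Sugawa \cite{Kim} showed that the Hardy number of $D$ is
\[\mathrm h(D)=\liminf_{R\to\infty}\frac{-\log\ho_D(R)}{\log R}.\]
Betsakos and Cruz-Zamorano \cite{BC} gave a similar formula involving the circular means of Green's function. Burkholder \cite{Bur} related moments of Brownian motion to harmonic majorants and Hardy spaces. For simply connected domains, Poggi-Corradini \cite{Co} found an absolute constant $M_0>1$ such that
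\begin{equation}\label{pc}
\ho_D(M_0R)\le 2\,\om_D(R).
\end{equation}
Since $\ho_D$ may decrease arbitrarily fast, (\ref{pc}) does not compare the two functions at the same radius. This led Betsakos \cite[p.\ 788]{Bet} to the following question.

\begin{question}\label{q1}
Is there a constant $C$ such that $\ho_D(R)\le C\om_D(R)$ for all simply connected domains $D$ containing $0$ and all $R>0$?
\end{question}

Karafyllia \cite{Kar} constructed two simply connected domains in which $\ho_D/\om_D$ tends to infinity along a sequence of radii. She also proved the inequality under conditions on the prime ends and the hyperbolic geodesics of $D$, and showed that $C=2$ is the best constant for starlike domains. For a general simply connected domain, her work leaves open whether the two functions resemble each other at all.

\begin{question}\label{q2}
How small can $\om_D(R)$ be in terms of $\ho_D(R)$? For how many radii can $\ho_D(R)/\om_D(R)$ be large?
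\end{question}

We answer both parts. The first theorem gives the inequality which replaces the one in Question \ref{q1}.

\begin{theorem}\label{t1}
Let $D\neq\C$ be a simply connected domain with $0\in D$. Then for every $R>0$,
\begin{equation}\label{main}
\ho_D(R)\le 2\sqrt{\om_D(R)}.
\end{equation}
More generally, if $0\le\rho<R$, then
\begin{equation}\label{local}
\ho_D(R)^2\le 4\,\frac{R+\rho}{R-\rho}\;\ho_D(\rho)\,\om_D(R).
\end{equation}
The constant $2$ in {\rm(\ref{main})} is best possible. So is the exponent, even for a fixed domain and large $R$: there is a simply connected domain $D$ with
\[\limsup_{R\to\infty}\frac{\log\om_D(R)}{\log\ho_D(R)}=2.\]
\end{theorem}

Taking $\rho=R/2$ in (\ref{local}), we obtain, whenever $\ho_D(R)>0$,
\[\frac{\ho_D(R)}{\om_D(R)}\le 12\,\frac{\ho_D(R/2)}{\ho_D(R)}.\]
So the ratio in Question \ref{q1} can be large only just after a steep fall of $\ho_D$. The domains which show that the constant $2$ is sharp are not of the slit type usual in extremal problems for harmonic measure. They consist of a disk and many chambers, of widely different sizes, attached to it through small gates.

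The second theorem shows that the answer to Question \ref{q1} is positive for most radii. For $\lambda>1$ we set
\[E_D(\lambda)=\left\{R>0:\ho_D(R)>\lambda\,\om_D(R)\right\}.\]
The upper and lower logarithmic densities of a set $E\subset(0,\infty)$ are the upper and lower limits of $(\log R)^{-1}\int_{E\cap[1,R]}dt/t$ as $R\to\infty$. The function $\kappa^{\kappa/(\kappa-1)}$ increases from $e$ to $\infty$ on $(1,\infty)$. For $\lambda>e$ we define $\kappa=\kappa(\lambda)>1$ by
\[\kappa^{\kappa/(\kappa-1)}=\lambda,\]
and we note that $\kappa(\lambda)/\lambda\to1$ as $\lambda\to\infty$. The definitions of $\om_D$ and $\ho_D$ make sense also in $\R^n$, provided that $\tau$ is finite.

\begin{theorem}\label{t2}
Let $\lambda>e$ and $\kappa=\kappa(\lambda)$.
\begin{enumerate}[\rm(i)]
\item If $D\ne\C$ is a simply connected domain with $0\in D$, then for $0<R_1<R_2$,
\[\int_{E_D(\lambda)\cap[R_1,R_2]}\frac{dR}{R}\le\frac1\kappa\left(\log\frac{R_2}{R_1}+9\right).\]
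Hence $E_D(\lambda)$ has upper logarithmic density at most $1/\kappa$.
\item There is a simply connected domain $D$, independent of $\lambda$, for which $E_D(\lambda)$ has lower logarithmic density at least $1/\lambda$. Hence the density bound in {\rm(i)} is asymptotically sharp as $\lambda\to\infty$.
\item Let $D\subset\R^n$, $n\ge2$, be any unbounded domain with $0\in D$ and $\ho_D(R)=O(R^{-q})$ for some $q>0$. Then $E_D(\lambda)$ has lower logarithmic density at most $1/\kappa$. In particular,
\[\liminf_{R\to\infty}\frac{\ho_D(R)}{\om_D(R)}\le e.\]
\end{enumerate}
\end{theorem}

In the plane, the hypothesis of (iii) says that $\mathrm h(D)>0$. It holds for every unbounded simply connected domain $D\ne\C$ containing $0$. It cannot be omitted, since $\om_D$ vanishes for large $R$ when $D$ is the exterior of a disk. We do not determine whether $e$ is the best constant in (iii). It cannot be replaced by a number less than $2$, because $\ho_D/\om_D\to2$ for the Koebe domain \cite{Kar}.

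The proof of Theorem \ref{t1} treats each crosscut of $D$ on the circle separately. It uses a reflection, and it assigns disjoint sets of arcs to different crosscuts. A scheme of this kind appears in \O yma's proof of the Hayman--Wu theorem \cite{Oy} and in Ivanisvili's proof of its sharp form \cite{Iv}, although the arcs and the estimate are different here. The proof of Theorem \ref{t2} starts from Doob's inequality, in the form underlying the work of Blackwell and Dubins \cite{BD}. We apply F.\ Riesz's rising sun argument to the barycentre function, which is familiar from Az\'ema and Yor \cite{AY}. The number $e$ is the limit of the constants $(p/(p-1))^p$ in Doob's $L^p$ inequality.

Section \ref{section2} contains the tools that we need. In Sections \ref{s3} and \ref{s4} we construct the examples which show sharpness; the second is modelled on the first counter-example of \cite{Kar}. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{s5} and \ref{s6}.

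\section{Preliminary results}\label{section2}

We write $\D$ for the unit disk, $\T$ for the unit circle, $\HH^\pm$ for the upper and lower half-planes, and $|A|$ for the length of a subset $A$ of $\R$ or $\T$. The symbol $\PP_z$ refers to Brownian motion started at $z$. We use the conformal invariance and the strong Markov property of harmonic measure freely (see \cite{Gar}, \cite{Port}). The functions $\om_D$ and $\ho_D$ are non-increasing and left-continuous.

\subsection{Gluing harmonic functions}

Let $W\subset\C$ be a domain and let $u$ be continuous in $W$ and harmonic in $W\setminus\R$. Suppose that the restrictions of $u$ to $W\cap\HH^+$ and $W\cap\HH^-$ both extend harmonically across $W\cap\R$. For $x\in W\cap\R$ we set
\[[u](x)=u_y(x+i0)-u_y(x-i0).\]
By Green's formula, the distributional Laplacian of $u$ is $[u](x)\,dx$. Together with the extended maximum principle \cite[Theorem 3.6.9]{Ra}, this gives the following lemma.

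\begin{lemma}\label{glue}
If $[u]\le0$ on $W\cap\R$, then $u$ is superharmonic in $W$. Suppose also that $\partial W$ is non-polar, that $u$ is bounded below, and that $\liminf_{w\to\xi}u(w)\ge0$ for all but countably many $\xi\in\partial W$. Then $u\ge0$ in $W$.
\end{lemma}

We will use the comparison function
\begin{equation}\label{palpha}
p_\alpha(\zeta)=\RE\sqrt{\alpha^2-\zeta^2}-|\IM\zeta|,\qquad\alpha>0,
\end{equation}
where the root has non-negative real part. It is continuous in $\C$, symmetric in $\R$, and tends to $0$ at $\infty$. In $\HH^+$ it is the Poisson integral of the function equal to $\sqrt{\alpha^2-x^2}$ on $(-\alpha,\alpha)$ and to $0$ elsewhere. Moreover,
\begin{equation}\label{pfacts}
[p_\alpha]=-2\ \text{ on }(-\alpha,\alpha),\qquad\int_{-\alpha}^{\alpha}p_\alpha(x)\,dx=\frac{\pi\alpha^2}{2}.
\end{equation}

\subsection{The projection theorem}

The next statement is a consequence of the Beurling--Nevanlinna projection theorem (see \cite[ch.\ III]{Gar}).

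\begin{theorem}\label{beur}
Let $0\le\delta<1$ and let $K$ be a relatively closed subset of $\D$ which meets every circle $\{|z|=r\}$, $\delta\le r<1$. Then a Brownian motion started at $z\in\D$ reaches $\T$ before $K$ with probability at most $\frac4\pi\sqrt{|z|+\delta}$.
\end{theorem}

Indeed, the projection theorem reduces this to the slit $(-1,-\delta]$ and the point $|z|$. A M\"obius map sends them to the slit $(-1,0]$ and a point $0\le x\le|z|+\delta$, where the probability equals $\frac4\pi\arctan\sqrt x$.

\begin{lemma}\label{tail}
Let $D\ne\C$ be a simply connected domain with $0\in D$, and let $R\ge\dist(0,\partial D)$. Then
\begin{equation}\label{decay}
\ho_D(MR)\le\frac{4\sqrt2}{\pi\sqrt M}\,\ho_D(R),\qquad M>1,
\end{equation}
and
\[\int_R^\infty\om_D(t)\,\frac{dt}{t}\le9\,\om_D(R).\]
\end{lemma}

\begin{proof}
The complement of $D$ meets every circle $\{|z|=r\}$ with $r\ge R$. Apply the strong Markov property at the first visit to $\{|z|=R\}$, and then Theorem \ref{beur} in the disk of radius $MR$ with $\delta=|z|=1/M$. This gives (\ref{decay}).

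Next apply Theorem \ref{beur} with $\delta=0$, after the inversion $z\mapsto R/z$. A path started on $\{|z|=16R\}$ reaches $\{|z|=R\}$ before $\C\setminus D$ with probability at most $1/\pi$. Hence
\[\om_D(R)\ge(1-1/\pi)\,\ho_D(16R),\]
which is a form of (\ref{pc}). Using (\ref{decay}) at the radius $16R$, we obtain
\begin{align*}
\int_R^\infty\om_D(t)\,\frac{dt}t&\le\om_D(R)\log16+\frac{8\sqrt2}{\pi}\,\ho_D(16R)\\
&\le\left(\log16+\frac{8\sqrt2}{\pi-1}\right)\om_D(R)\le 9\,\om_D(R).\qedhere
\end{align*}
\end{proof}

\subsection{Doob's inequality}

\begin{lemma}\label{doob}
Let $D\subset\R^n$, $n\ge2$, be a domain with $0\in D$ and $\ho_D(R)=O(R^{-q})$ for some $q>0$. Then for all real $s<r$,
\[(r-s)\,\ho_D(e^r)\le\int_s^\infty\om_D(e^x)\,dx.\]
\end{lemma}

\begin{proof}
By hypothesis $B^*$ is finite almost surely, and hence so is $\tau$. The function $u(x)=(\log|x|-s)^+$ is continuous and subharmonic in $\R^n$. The process $u(B_{t\wedge\tau})$ is dominated by the integrable variable $(\log B^*-s)^+$, so it is a uniformly integrable submartingale. Optional stopping at the first visit to $\{|x|=e^r\}$ gives
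\[(r-s)\,\PP(B^*\ge e^r)\le\EE\,u(B_\tau)=\int_s^\infty\om_D(e^x)\,dx.\qedhere\]
\end{proof}

\section{First example}\label{s3}

Here and in Section \ref{s5} we use the covering map
\[\mathcal E(w)=e^{-iw},\qquad w=x+iy.\]
It sends $\HH^-$ onto $\D\setminus\{0\}$, $\R$ onto $\T$, and $\HH^+$ onto $\{|z|>1\}$.

\begin{theorem}\label{ex1}
For every $\varepsilon>0$ there are a simply connected domain $D$ containing $0$ and a number $R>0$ such that
\[0<\ho_D(R)<\varepsilon\qquad\text{and}\qquad\ho_D(R)^2>(4-\varepsilon)\,\om_D(R).\]
\end{theorem}

\begin{proof}
\emph{The chambers.} For $M>1$ consider the T-shaped polygon
\[T_M=\{|x|<M,\ 1/M<y<M\}\cup\{|x|<1,\ 0<y\le1/M\}.\]
Its closure meets $\R$ only in the segment $[-1,1]$, which we call its base. Let $h_M$ be the harmonic measure of $\partial T_M\setminus[-1,1]$ in $T_M$, and put $\gamma_M=\partial_yh_M(0)$.

A path which leaves $\HH^+$ through $(-1,1)$ stays in $T_M$ up to that time, if $M$ is large enough. Hence $h_M$ converges, as $M\to\infty$, to the harmonic measure of $\R\setminus[-1,1]$ in $\HH^+$. By reflection in $(-1,1)$, the derivatives at $0$ converge as well. Thus
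\begin{equation}\label{gam}
\lim_{M\to\infty}\gamma_M=\frac1\pi\int_{|s|>1}\frac{ds}{s^2}=\frac2\pi.
\end{equation}

\emph{The packing.} Fix $M$. We claim that there are finitely many copies
\[G_j=x_j+l_jT_M,\qquad x_j\in\R,\quad l_j>0,\quad 1\le j\le m,\]
with pairwise disjoint closures contained in $\{0<x<2\pi\}$, such that the proportion $\sigma=\frac1\pi\sum_{j=1}^ml_j$ of $(0,2\pi)$ covered by their bases is as close to $1$ as we wish.

Suppose that finitely many copies have been chosen, and let $A$ be the part of $(0,2\pi)$ not covered by their bases. Every compact subset of $A$ has positive distance from these copies. So we can find finitely many disjoint closed intervals in $A$, of total length at least $|A|/2$, which are so short that the closed squares standing on them miss the closures of all the chosen copies. In each square we place the copy of $T_M$ whose projection on $\R$ is the interior of the corresponding interval. The new bases have total length at least $|A|/(2M)$. Repeating this step proves the claim.

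\emph{The domain.} We now keep the $G_j$ fixed. For $0<t<1/2$ let $J_j=(x_j-tl_j,\,x_j+tl_j)$ and
\[D=\D\cup\bigcup_{j=1}^m\mathcal E(J_j\cup G_j).\]
The chambers $\mathcal E(G_j)$ are disjoint Jordan domains, and each is attached to $\D$ along the single arc $\mathcal E(J_j)$. So $D$ is simply connected. Let $U(z)=\PP_z(|B_\tau|>1)$. A path which first meets $\T$ at a point of $D$ enters $\{|z|>1\}$ immediately. Hence
\begin{equation}\label{lim1}
\lim_{R\downarrow1}\ho_D(R)=\sigma t,\qquad\lim_{R\downarrow1}\om_D(R)=U(0)=\frac1{2\pi}\sum_{j=1}^m\int_{J_j}U(\mathcal E(x))\,dx.
\end{equation}

\emph{The estimate.} Extend the lists $G_j,J_j,x_j,l_j$ to include all translates by multiples of $2\pi$, so that
\[W:=\mathcal E^{-1}(D)=\HH^-\cup\bigcup_j(J_j\cup G_j).\]
Let $h(w)=h_M((w-x_j)/l_j)$ in $G_j$, let $h=0$ in the rest of $W$, and put $v=U\circ\mathcal E-h$. The function $v$ is bounded and continuous in $W$, and harmonic in $W\setminus\R$. It tends to $0$ at every finite boundary point of $W$, except possibly at the endpoints of the bases. As $t\to0$,
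\[[v]=-\frac{\gamma_M+o(1)}{l_k}\qquad\text{uniformly on }J_k.\]

We compare $v$ with
\[Q(w)=\sum_j\frac1{l_j}\,p_{tl_j}(w-x_j).\]
In each half-plane $Q$ is the Poisson integral of a continuous, non-negative periodic function. On $J_k$, the term $j=k$ contributes $-2/l_k$ to $[Q]$, by (\ref{pfacts}). The other terms contribute
\[\sum_{j\ne k}\frac2{\pi l_j}\int_{J_j}\frac{p_{tl_j}(s-x_j)}{(x-s)^2}\,ds=O(t^2).\]
Fix $\eta>0$ and put $c=(\gamma_M+\eta)/2$. For all small $t$ we then have $[cQ-v]\le0$ on every $J_k$, and Lemma \ref{glue} gives $v\le cQ$ in $W$. On $J_k$ this reads
\[U(\mathcal E(x))\le\frac c{l_k}\,p_{tl_k}(x-x_k).\]
By (\ref{lim1}) and (\ref{pfacts}),
\[U(0)\le\frac{ct^2}{4}\sum_{k=1}^ml_k=\frac\pi8(\gamma_M+\eta)\,\sigma t^2.\]
Consequently
\[\lim_{R\downarrow1}\frac{\ho_D(R)^2}{\om_D(R)}\ge\frac{8\sigma}{\pi(\gamma_M+\eta)}.\]
By (\ref{gam}), the right side exceeds $4-\varepsilon$ if $M$ is large, $\sigma$ is close to $1$ and $\eta$ is small. It remains to choose $t<\varepsilon$ small enough, and then $R$ close to $1$.
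\end{proof}

\section{Second example}\label{s4}

Given numbers $0<\delta_n\le n^{-2}$, consider the simply connected domain
\[D=\C\setminus\Big((-\infty,-1]\cup\bigcup_{n=1}^\infty\{|z|=n,\ |\Arg z|\ge\delta_n\}\Big).\]
Let $S_n=\{|z|=n,\ |\Arg z|<\delta_n\}$ be its $n$-th gate, and put $L_n=\log(1+1/n)$. Let $a_n$ be the harmonic measure at $0$ of $S_n$ in $D\cap\{|z|<n\}$. The latter domain depends only on $\delta_1,\dots,\delta_{n-1}$. So $a_n\ge c_n\delta_n$, where $c_n>0$ also depends only on these numbers. We choose the $\delta_n$ successively, so small that
\begin{equation}\label{choice}
\delta_n\le n^{-2}\qquad\text{and}\qquad\delta_n^{1/n}\le\min\{c_n,L_n\}.
\end{equation}

\begin{theorem}\label{ex2}
The domain $D$ has the following properties.
\begin{enumerate}[\rm(i)]
\item For every $\lambda>1$, the set $E_D(\lambda)$ has lower logarithmic density at least $1/\lambda$.
\item $\displaystyle\limsup_{R\to\infty}\frac{\log\om_D(R)}{\log\ho_D(R)}\ge2$.
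\end{enumerate}
\end{theorem}

\begin{proof}
Fix $n\ge5$ and write $L=L_n$, $\delta=\delta_n$. Then $1/(2n)\le L\le1/n$ and $2\delta<L$. We use the conformal coordinates $\theta=\Arg z$ and $y=\log(|z|/n)$. The letter $C$ denotes absolute constants. Let
\[U(z)=\PP_z(|B_\tau|>n),\qquad m=\sup_{S_n}U.\]
In $D\cap\{|z|\le n\}$ we have $U\le m$. In the rectangle $\{0<y<L,\ |\theta|<\pi\}$, the maximum principle gives
\begin{equation}\label{barrier}
U\le m+\frac yL+\frac{\theta^2+Ly-y^2}{\pi^2}.
\end{equation}
Indeed, the right side is harmonic. It is at least $m$ on the side $y=0$, and at least $1$ on the other three sides.

It follows that $U\le m+3\delta/L$ on the part of the circle $\theta^2+y^2=4\delta^2$ in $D$. A path started on $S_n$ hits $\{y=0,\ \delta\le|\theta|\le2\delta\}$ before this circle with probability at least an absolute constant $c_0>0$, by scaling. Therefore $m\le(1-c_0)(m+3\delta/L)$, and so
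\begin{equation}\label{mbound}
m\le C\delta/L.
\end{equation}

We prove (ii) first. As $R\downarrow n$, we have $\ho_D(R)\to a_n$ and $\om_D(R)\to U(0)\le ma_n$. By (\ref{choice}) and (\ref{mbound}),
\[a_n\ge\delta^{1+1/n}\qquad\text{and}\qquad m\le C\delta^{1-1/n}\le Ca_n^{(n-1)/(n+1)}.\]
Hence there is $R_n\in(n,n+1)$ such that
\[\om_D(R_n)\le C\,\ho_D(R_n)^{2n/(n+1)}.\]
Since $\ho_D(R_n)\to0$, property (ii) follows.

For (i), let $n<R<n+1$ and $s=\log(R/n)$. Let $\mu$ be the harmonic measure at $0$ of $D\cap\{|z|<R\}$, restricted to $\{|z|=R\}$. Its total mass is $\ho_D(R)$. Define
\[u=y\left(\theta^2-\frac{y^2}3-\delta^2\right)\ \text{ for }n<|z|\le R,\qquad u=0\ \text{ for }|z|\le n.\]
This function is continuous, and it is harmonic in $D\cap\{|z|<R\}$ away from $S_n$. Across $S_n$ the jump of $u_y$ is $\theta^2-\delta^2\le0$. So $u$ is superharmonic in $D\cap\{|z|<R\}$, by Lemma \ref{glue}. Also $u\ge0$ on $\partial D\cap\{|z|\le R\}$. Hence $0=u(0)\ge\int u\,d\mu$, that is,
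\[\int\theta^2\,d\mu\le\left(\frac{s^2}3+\delta^2\right)\ho_D(R).\]
Combining this with (\ref{barrier}) and (\ref{mbound}), we find that
\[\om_D(R)\le\int U\,d\mu\le\left(\frac sL+\frac Cn\right)\ho_D(R).\]
Thus $R\in E_D(\lambda)$ whenever $0<s/L<1/\lambda-C/n$. In logarithmic measure, these radii make up a proportion at least $1/\lambda-C/n$ of the interval $(n,n+1)$. This proves (i).
\end{proof}

\section{Proof of theorem \ref{t1}}\label{s5}

\begin{proof}[Proof of Theorem \ref{t1}]
Inequality (\ref{main}) is the case $\rho=0$ of (\ref{local}). Once it is known, the statements on sharpness follow from Theorems \ref{ex1} and \ref{ex2}(ii). So we have to prove (\ref{local}).

\medskip
\emph{Step 1: Reduction.} It suffices to treat bounded Jordan domains with analytic boundary which is transversal to the circle $\{|z|=R\}$. To see this, let $f$ map $\D$ conformally onto $D$ with $f(0)=0$, and let $D_k=f((1-1/k)\D)$, $k\ge2$. Each $\partial D_k$ is transversal to all but finitely many circles centred at $0$. The exit times from $D_k$ increase to $\tau$. Hence $\om_{D_k}(R)\to\om_D(R)$ and $\ho_{D_k}(R)\to\ho_D(R)$ for all but countably many $R$. Also $\ho_{D_k}(\rho)\le\ho_D(\rho)$. So the special case gives (\ref{local}) for all but countably many $R>\rho$, and left-continuity gives it for all $R>\rho$.

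From now on $D$ is such a Jordan domain and, after a dilation, $R=1$. If $\partial D\cap\T=\emptyset$, then either $\ho_D(1)=0$ or $\om_D(1)=\ho_D(1)=1$, and there is nothing to prove. So we assume that $\partial D$ meets $\T$, and we put
\[\Lambda=\frac{1+\rho}{1-\rho}\,\ho_D(\rho)>0.\]

\medskip
\emph{Step 2: The crosscuts.} The set $D\cap\T$ consists of finitely many open arcs. Each of them borders on exactly one component of $D\cap\D$ and on exactly one component of $D\setminus\overline\D$. All these components are Jordan domains.

Let $\Omega$ be the component of $D\cap\D$ containing $0$, and let $F_1,\dots,F_m$ be the arcs which border on it. Let $a_j$ be the harmonic measure of $F_j$ at $0$ in $\Omega$. Let $G_j$ be the component of $D\setminus\overline\D$ on which $F_j$ borders, and put $\beta_j=|\partial G_j\cap\T|$.

The domains $G_j$ are distinct. Suppose that $G_j=G_k$ with $j\ne k$. Join a point of $F_j$ to a point of $F_k$ by an arc in $\Omega$ and by an arc in $G_j$. We obtain a Jordan curve in $D$ which separates the two endpoints of $F_j$. This is impossible, because these endpoints belong to the connected set $\partial D$.

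Apart from finitely many points, $\partial G_j\cap\T$ is the union of the arcs of $D\cap\T$ which border on $G_j$. No arc is counted for two values of $j$. Therefore
\begin{equation}\label{sums}
\sum_{j=1}^m\beta_j\le2\pi,\qquad\sum_{j=1}^ma_j=\ho_D(1).
\end{equation}

Let $\varphi$ map $\Omega$ conformally onto $\D$ with $\varphi(0)=0$. On $F_j$, the harmonic measure of $\Omega$ at $0$ is $|\varphi'(z)|\,|dz|/2\pi$. A path from $0$ to $F_j$ in $\Omega$ first visits the circle $\{|z|=\rho\}$. From there, the harmonic measure on $F_j$ is dominated by that of $\D$, whose density is at most $(1+\rho)/(2\pi(1-\rho))$. Thus
\begin{equation}\label{dens}
|\varphi'|\le\Lambda\qquad\text{on }F_j.
\end{equation}
Finally, let $U(z)=\PP_z(|B_\tau|\ge1)$. By the strong Markov property,
\begin{equation}\label{markov}
\om_D(1)=\sum_{j=1}^m\frac1{2\pi}\int_{F_j}U(z)\,|\varphi'(z)|\,|dz|.
\end{equation}
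We will show that, for every $j$,
\begin{equation}\label{gate}
\frac1{2\pi}\int_{F_j}U(z)\,|\varphi'(z)|\,|dz|\ge\frac{\pi a_j^2}{2\Lambda\beta_j}.
\end{equation}

\medskip
\emph{Step 3: Replacing $G_j$ by a half-plane.} Fix $j$ and write $\beta=\beta_j$. The closed Jordan region $\overline{G_j}$ does not contain $0$, so $\mathcal E$ has a single-valued inverse near it. Let $G\subset\HH^+$, $A\subset\R$ and $J\subset A$ be the images of $G_j$, $\partial G_j\cap\T$ and $F_j$ under this inverse. Then $J$ is an open interval, $A=\partial G\cap\R$ and $|A|=\beta$. Put
\[\widetilde\Omega=\mathcal E^{-1}(\Omega)\subset\HH^-,\qquad W=\widetilde\Omega\cup J\cup\HH^+.\]
For $w\in W$, let $V(w)$ be the probability that a Brownian motion started at $w$ leaves $W$ from the side of $\HH^+$, at a point of $\R\setminus A$. The function $V$ is bounded and harmonic in $W$. We claim that
\begin{equation}\label{UV}
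U(\mathcal E(x))\ge V(x),\qquad x\in J.
\end{equation}

Consider a path started at $x\in J$ which leaves $W$ in the way described, and look at its first exit from the subdomain $W_0=\widetilde\Omega\cup J\cup G$. If this exit took place at a point of $\overline{\HH^-}$, it would also be the exit from $W$. It would then occur either at a point of $A$ or from the side of $\HH^-$, and both possibilities are excluded. So the path leaves $W_0$ at a point of $\partial G\cap\HH^+$. Now $\mathcal E$ maps $W_0$ into $D$, and it maps $\partial G\cap\HH^+$ into $\partial D\cap\{|z|>1\}$. Hence the image of the path leaves $D$ at a point of modulus greater than $1$. This proves (\ref{UV}).

Let $h$ be the harmonic measure of $\R\setminus A$ in $\HH^+$. It vanishes on $J$, and we extend it by $0$ to $\widetilde\Omega$. A path whose first exit from $\HH^+$ is at a point of $\R\setminus A$ is counted by $V$. So the function $v=V-h$ is non-negative in $W$. For $x\in J$,
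\begin{equation}\label{jump}
-[v](x)=h_y(x+i0)=\frac1\pi\int_{\R\setminus A}\frac{ds}{(x-s)^2}\ge\frac1\pi\int_{|s-x|>\beta/2}\frac{ds}{(x-s)^2}=\frac4{\pi\beta}.
\end{equation}
The inequality holds because, among sets of length $\beta$, the interval centred at $x$ removes the largest values of the integrand.

\medskip
\emph{Step 4: Reflection.} The restriction of $\mathcal E$ to $\widetilde\Omega$ is a universal covering of $\Omega\setminus\{0\}$. Hence $\varphi$ lifts to a conformal map $\Phi$ of $\widetilde\Omega$ onto $\HH^-$, with $\mathcal E\circ\Phi=\varphi\circ\mathcal E$. On $J$ we have
\[0<\Phi'=|\varphi'\circ\mathcal E|\le\Lambda,\]
by (\ref{dens}), and $\Phi(J)$ is an interval of length $2\pi a_j$. After adding a real constant to $\Phi$, we may assume that $\Phi(J)=(-\alpha,\alpha)$, where $\alpha=\pi a_j$.

Let $\Sigma$ be the union of $\widetilde\Omega$, $J$ and the reflection of $\widetilde\Omega$ in $\R$. Then $\Sigma\subset W$ and $\Sigma\cap\R=J$. By the reflection principle, $\Phi$ extends to a conformal map of $\Sigma$ onto $\C\setminus\{\zeta\in\R:|\zeta|\ge\alpha\}$. The function $p_\alpha\circ\Phi$ is bounded in $\Sigma$ and tends to $0$ at $\partial\Sigma$. By (\ref{pfacts}), it satisfies $[p_\alpha\circ\Phi]=-2\Phi'$ on $J$.

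Put $c=2/(\pi\beta\Lambda)$. By (\ref{jump}),
\[[v-c\,p_\alpha\circ\Phi]\le-\frac4{\pi\beta}+2c\Lambda=0\qquad\text{on }J.\]
Since $v\ge0$, Lemma \ref{glue} shows that $v\ge c\,p_\alpha\circ\Phi$ in $\Sigma$. On $J$ we have $v=V$. So (\ref{UV}) and (\ref{pfacts}) give
\[\int_{F_j}U(z)\,|\varphi'(z)|\,|dz|\ge c\int_Jp_\alpha(\Phi(x))\,\Phi'(x)\,dx=\frac{c\pi\alpha^2}2=\frac{\pi^2a_j^2}{\Lambda\beta}.\]
This is (\ref{gate}).

\medskip
\emph{Step 5: Summation.} By (\ref{markov}), (\ref{gate}), the Cauchy--Schwarz inequality and (\ref{sums}),
\[\om_D(1)\ge\frac\pi{2\Lambda}\sum_{j=1}^m\frac{a_j^2}{\beta_j}\ge\frac\pi{2\Lambda}\cdot\frac{\big(\sum_ja_j\big)^2}{\sum_j\beta_j}\ge\frac{\ho_D(1)^2}{4\Lambda}.\]
This is (\ref{local}) for $R=1$, and the proof is complete.
\end{proof}

\section{Proof of theorem \ref{t2}}\label{s6}

In this section $D$ is any domain which satisfies the hypothesis of Lemma \ref{doob}. By (\ref{decay}), this includes the simply connected domains of Theorem \ref{t2}(i). We set
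\[g(r)=\om_D(e^r),\qquad\hat g(r)=\ho_D(e^r),\qquad N(r)=\int_r^\infty g(x)\,dx.\]
Where $g(r)>0$, we also set $\ell(r)=N(r)/g(r)$. Then $r+\ell(r)$ is the barycentre function, that is, the mean of $\log|B_\tau|$ given that $\log|B_\tau|\ge r$. Parts (i) and (iii) of the theorem follow from the next lemma.

\begin{lemma}\label{sun}
Let $\kappa>1$ and $\lambda=\kappa^{\kappa/(\kappa-1)}$. If $a<b$ and $g(b)>0$, then
\[\big|\{r\in[a,b]:\hat g(r)>\lambda g(r)\}\big|\le\frac{b-a+\ell(b)}{\kappa}.\]
\end{lemma}

\begin{proof}
Let $s<r\le b$. Since $g$ is non-increasing, $N(s)\le(r-s)g(s)+N(r)$, and hence $\ell(s)\le r-s+\ell(r)$. Therefore the function $Y(r)=\ell(r)-(\kappa-1)r$ satisfies
\begin{equation}\label{oneside}
Y(r)\ge Y(s)-\kappa(r-s),\qquad s<r\le b.
\end{equation}
Consider its running infimum and the corresponding contact set,
\[Z(r)=\inf_{s\le r}Y(s),\qquad S=\{r\in[a,b):Y(r)=Z(r)\}.\]
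Since $\ell\ge0$, we have $Z(r)\ge-(\kappa-1)r$. The function $Z$ is non-increasing and, by (\ref{oneside}), Lipschitz with constant $\kappa$. If $r<b$ and $Y(r)>Z(r)$, then (\ref{oneside}) also shows that $Z$ is constant on an interval to the right of $r$. So $Z'=0$ almost everywhere on $[a,b]\setminus S$. It follows that
\[\kappa|S|\ge Z(a)-Z(b)\ge-(\kappa-1)a-Y(b)=(\kappa-1)(b-a)-\ell(b).\]
Equivalently,
\[\big|[a,b]\setminus S\big|\le\frac{b-a+\ell(b)}{\kappa}.\]

It remains to show that $\hat g(r)\le\lambda g(r)$ for $r\in S$. For such $r$ we have $\ell(r)>0$, since $r<b$ and $g(b)>0$. Also $Y(r-x)\ge Y(r)$ for $x\ge0$, that is,
\[\ell(r-x)\ge\ell(r)-(\kappa-1)x,\qquad x\ge0.\]
The function $\log N$ is locally Lipschitz on $(-\infty,b)$, with derivative $-1/\ell$ almost everywhere. Taking $x_0=\ell(r)/\kappa$, we obtain
\[\log\frac{N(r-x_0)}{N(r)}\le\int_0^{x_0}\frac{dx}{\ell(r)-(\kappa-1)x}=\frac{\log\kappa}{\kappa-1}.\]
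Lemma \ref{doob} with $s=r-x_0$ now gives
\[\hat g(r)\le\frac{N(r-x_0)}{x_0}\le\kappa^{1/(\kappa-1)}\,\frac{\kappa N(r)}{\ell(r)}=\lambda g(r).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(i) Put $a=\log R_1$, $b=\log R_2$ and $d=\dist(0,\partial D)$. Suppose first that $g(b)>0$. If $R_2<d$, then $\om_D=\ho_D=1$ on $[R_1,R_2]$, and this interval does not meet $E_D(\lambda)$. If $R_2\ge d$, then $\ell(b)\le9$ by Lemma \ref{tail}, and the estimate follows from Lemma \ref{sun}.

Suppose next that $g(b)=0$, and let $b_0=\sup\{r:g(r)>0\}\le b$. By Lemma \ref{doob}, $\hat g$ vanishes on $(b_0,\infty)$, so $E_D(\lambda)\subset(0,e^{b_0}]$. If $b_0\le a$, there is nothing to prove. Otherwise we apply the first case to $[a,b']$ and let $b'\uparrow b_0$.

(ii) This is Theorem \ref{ex2}(i).

(iii) Since $D$ is connected and unbounded, $\hat g$ is positive everywhere. By Lemma \ref{doob}, so are $N$ and $g$. The hypothesis gives $N(r)=O(e^{-qr})$, and hence
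\[\int_0^r\frac{dx}{\ell(x)}=\log\frac{N(0)}{N(r)}\ge qr-O(1)\qquad\text{as }r\to\infty.\]
So there is a sequence $b_k\to\infty$ with $\ell(b_k)\le2/q$. Lemma \ref{sun}, applied to the intervals $[0,b_k]$, shows that $E_D(\lambda)$ has lower logarithmic density at most $1/\kappa$.

Since $1/\kappa<1$, the complement of $E_D(\lambda)$ is unbounded. Therefore
\[\liminf_{R\to\infty}\frac{\ho_D(R)}{\om_D(R)}\le\lambda.\]
Letting $\lambda\downarrow e$ completes the proof.
\end{proof}

\end{document}
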